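\documentclass{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\1{{\mathbf 1}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cG{{\mathcal G}}
\def\eps{\varepsilon}
\def\Leb{{\rm Leb}}
\def\dist{{\rm dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Martin boundary of partially homogeneous walks]{Martin boundary of partially homogeneous random walks in $\N^d$: every Choquet simplex occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nearest neighbor random walks in the orthant $\N^d$ whose jump probabilities are positive and depend only on the face containing the current position. We prove that, in one fixed dimension, every metrizable Choquet simplex is the Martin boundary of such a walk killed at the origin. In particular, every Polish space is a minimal Martin boundary. A single transient walk with rational probabilities contains all Polish spaces in its minimal boundary. These results come from a correspondence between positive harmonic functions and the stationary measures of an arbitrary finite family of piecewise affine maps. The proof uses time reversal, a product form invariant measure, shadowing and coupling.
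\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec1}

This paper is concerned with the Martin boundary of partially homogeneous random walks in $\N^d$, where $\N=\{0,1,\ldots\}$. We write $|x|=\sum_i|x^i|$ and consider Markov chains $Z$ on $\N^d$ whose stochastic matrix $P=(p(x,y))$ satisfies two conditions:
{\em
\begin{itemize}
\item[{\bf (A1)}] $p(x,y)>0$ if and only if $|x-y|=1$;
\item[{\bf (A2)}] $p(x,x\pm e_i)$ depends on $x$ only through the set $\{j: x^j=0\}$.
\end{itemize}}
\noindent Such a walk is uniformly elliptic and is described by finitely many numbers.

When $Z$ is recurrent, we kill it at the time $\tau=\inf\{t\ge1: Z(t)=0\}$. Its Green function and Martin kernel are then
\[
G(x,y)=\sum_{t\geq 0}\P_x(Z(t)=y,\ \tau>t),\qquad K(x,y)=\frac{G(x,y)}{G(0,y)}\quad (x,y\ne0).
\]
The Martin boundary $\partial_M(Z)$ is the set of pointwise limits of $K(\cdot,y_i)$ as $|y_i|\to\infty$, extended by zero at the origin. It is a closed subset of the compact convex set
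\[
\cH(Z)=\{h\ge0:\ h(0)=0,\ Ph=h\text{ on }\N^d\setminus\{0\},\ Ph(0)=1\}.
\]
The set $\cH(Z)$ is a metrizable Choquet simplex. Its extreme points belong to $\partial_M(Z)$ and form the minimal Martin boundary (see \cite{KSK,Woess}).

For a homogeneous walk on $\Z^d$ with drift and suitable exponential moments, the Martin boundary is a sphere, by the theorem of Ney and Spitzer \cite{NS}. Reflected walks in a half-space or in the quadrant were treated by Kurkova and Malyshev \cite{KM}, by Ignatiouk-Robert \cite{IR10,IR23}, and by Ignatiouk-Robert, Kourkova and Raschel \cite{IKR}. Ignatiouk-Robert and Loree \cite{IL} solved the problem for walks killed outside the quadrant. They presented their work as the first step of a program: to identify the Martin boundary of general partially homogeneous random walks in $\N^d$. For walks killed outside an orthant of any dimension, Ignatiouk-Robert \cite{IR09} then expressed the limits of the Martin kernel through the harmonic functions of induced chains of lower dimension. Walks killed outside convex cones are studied in \cite{DRTW,IR20}. The boundaries identified in these works are small spaces, such as a point, a countable set, an arc or a part of a sphere.

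It is also known that walks in high dimension can behave in complicated ways. Malyshev \cite{Mal} related their classification to a piecewise linear dynamical system. Gamarnik \cite{Ga02,Ga07} proved that positive recurrence and large deviation rates are undecidable, using deterministic transitions that (A1) excludes. These results do not describe harmonic functions. As far as we know, no walk satisfying (A1) and (A2) was known to have an infinite-dimensional Martin boundary.

We show that the general program has no answer resembling the known ones. Partial homogeneity puts no restriction at all on the simplex $\cH(Z)$.

\begin{theorem}\label{th1}
There is an integer $d$ with the following property. For every non-empty metrizable Choquet simplex $\Delta$, there is a positive recurrent walk $Z$ on $\N^d$ satisfying (A1) and (A2) such that $\partial_M(Z)=\cH(Z)$ and this set is affinely homeomorphic to $\Delta$. All these walks can be taken from one family indexed by two real parameters.
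\end{theorem}

Every non-empty Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex \cite{Hay}, and a minimal Martin boundary is always Polish. This gives a complete list of the minimal boundaries.

\begin{cor}\label{cor1}
In this dimension, the minimal Martin boundaries of the recurrent walks satisfying (A1) and (A2) are, up to homeomorphism, exactly the non-empty Polish spaces.
\end{cor}

Theorem~\ref{th1} rests on a link with ergodic theory. A function is called {\em piecewise affine} if it is obtained from affine functions by finitely many linear combinations and maxima. A map is piecewise affine if its coordinates are. For continuous self-maps $\Psi_1,\ldots,\Psi_q$ of a compact set, let $\cM(\Psi_1,\ldots,\Psi_q)$ be the set of {\em stationary} probability measures, those with $m=q^{-1}\sum_s\Psi_sm$. Here $\Psi m$ is the image of $m$ under $\Psi$, and the topology is that of weak convergence.

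\begin{theorem}\label{th2}
Let $\Psi_1,\ldots,\Psi_q$ be piecewise affine maps of $[0,1]^D$ into itself. There are $d$ and a positive recurrent walk $Z$ on $\N^d$ satisfying (A1) and (A2) such that $\cH(Z)$ is affinely homeomorphic to $\cM(\Psi_1,\ldots,\Psi_q)$. If the maps are given by formulas with rational coefficients, the transition probabilities of $Z$ are rational and can be computed from these formulas.
\end{theorem}

For $q=1$, the minimal harmonic functions correspond to the ergodic measures of the map. Take for instance the tent map $y\mapsto 1-|2y-1|$. It is a factor of the full shift, so its ergodic measures are dense among its invariant measures \cite{Sig}. There is only one non-trivial metrizable simplex with dense extreme points, the Poulsen simplex. Its set of extreme points is homeomorphic to $\ell^2$, and every metrizable simplex is one of its closed faces \cite{LOS}. Since $\partial_M(Z)$ is closed, we obtain

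\begin{cor}\label{cor2}
There is a positive recurrent walk satisfying (A1) and (A2), with rational transition probabilities, whose Martin boundary is the Poulsen simplex and whose minimal Martin boundary is homeomorphic to $\ell^2$.
\end{cor}

The killing at the origin is not the cause of these phenomena.

\begin{prop}\label{pr1-1}
Let $Z$ be a recurrent walk on $\N^d$ satisfying (A1) and (A2). There is a transient walk on $\N^{d+2}$ satisfying (A1) and (A2), with matrix $P'$, such that $\cH(Z)$ is affinely homeomorphic to a closed face of $\{f\ge0: P'f=f,\ f(0)=1\}$. If $P$ is rational, so is $P'$.
\end{prop}

Applied to the walk of Corollary~\ref{cor2}, this gives one transient walk with rational probabilities whose minimal Martin boundary contains a closed copy of every Polish space. Finally, even the uniqueness of the harmonic function cannot be tested.

\begin{prop}\label{pr1-2}
For some fixed $d$, no algorithm decides whether the Martin boundary of a given positive recurrent walk on $\N^d$, satisfying (A1) and (A2) and having rational probabilities, is a single point.
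\end{prop}

Our dimension is large and we have not tried to reduce it. The transition probabilities satisfy exact relations, and we make no claim about generic parameters.

Section~\ref{sec2} reverses time and outlines the proof. The walk is constructed in Section~\ref{sec3}, and its behavior far from the origin is analyzed in Section~\ref{sec4}. Section~\ref{sec5} compares it with an idealized chain. Theorem~\ref{th2} is proved in Section~\ref{sec6}, and the remaining results in Section~\ref{sec7}.

\section{Time reversal and the main ideas of the proof}\label{sec2}

Let $Z$ be positive recurrent and satisfy (A1), and let $X$ be its time reversal. For $r\ge1$ put $S_r=\{x\in\N^d:|x|=r\}$. Let $Q_r(y,\cdot)$ be the law of the first point of $S_r$ visited by $X$ started at $y$. An {\em entrance law} is a sequence $\mu=(\mu_r)_{r\ge1}$ of probability measures on the sets $S_r$ such that $\mu_{r'}Q_r=\mu_r$ for $r<r'$. The entrance laws form a compact convex set $\cE$. The next lemma is a form of the classical duality between exit and entrance boundaries \cite{KSK}.

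\begin{lemma}\label{lem2-1}
The formula
\begin{equation}\label{e2-1}
h(x)=\sum_{y\in S_r}\mu_r(y)K(x,y),\qquad 0<|x|\le r,
\end{equation}
defines an affine homeomorphism $\mu\mapsto h$ from $\cE$ onto $\cH(Z)$. If $|y_i|\to\infty$ and $Q_r(y_i,\cdot)\to\mu_r$ for every $r$, then $K(\cdot,y_i)\to h$.
\end{lemma}

\begin{proof}
The measure $\pi=G(0,\cdot)$ is invariant for $Z$. Hence $K(x,y)=G^*(y,x)/\pi(x)$, where $G^*$ is the Green function of $X$ killed at the origin. The strong Markov property of $X$ gives
\begin{equation}\label{e2-2}
K(x,y)=\sum_{y'\in S_r}Q_r(y,y')K(x,y'),\qquad 0<|x|\le r\le|y|.
\end{equation}
Thus the right hand side of \eqref{e2-1} does not depend on $r\geq|x|$, and the last assertion holds. Since $\sum_xp(0,x)K(x,y)=1$, we have $h\in\cH(Z)$. The map is clearly affine and continuous.

Conversely, let $h\in\cH(Z)$ and let $\tau_r$ be the hitting time of $S_r$. The function $x\mapsto\E_x(h(Z(\tau_r));\,\tau_r<\tau)$ is bounded, superharmonic for the killed walk, harmonic off $S_r$, and equal to $h$ for $0<|x|\le r$. It is therefore the potential of a non-negative measure on $S_r$. Such a potential is determined by its values on $S_r$, and it determines its measure. So \eqref{e2-1} holds for exactly one $\mu_r\ge0$, whose mass is $Ph(0)=1$. By \eqref{e2-2} and uniqueness, $(\mu_r)\in\cE$.
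\end{proof}

We must therefore build a chain $X$ with prescribed ways of coming in from infinity. There are three steps.

\smallskip\noindent
{\em Step 1.} The coordinates are grouped into layers, placed along $q$ directed cycles with one common vertex. A large mass travels from layer to layer and shrinks as it goes. The ratios of the coordinates within a layer encode a point of a cube, and a trip around the $s$-th cycle applies $\Psi_s$ to this point. The cycle is chosen by the noise. This uses averaging over induced chains and scattering, both going back to \cite{Mal,FMM}. The rates are arranged so that $2^{-|x|}$ is invariant, which makes the reversed chain partially homogeneous too.

\smallskip\noindent
{\em Step 2.} At scale $u$, the noise displaces the encoded point by about $u^{-1/2}$. The mass shrinks so fast that, on the way down to scale $R$, this error is multiplied by at most $(u/R)^{1/4}$. The chain thus shadows an exact random orbit all the way from infinity, even when the maps are chaotic.

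\smallskip\noindent
{\em Step 3.} Two of the cycles carry the identity map and have incommensurable shrinking rates. An argument of Choquet--Deny type then shows that the exact orbits retain only a stationary measure. A coupling shows that the lattice chain retains nothing more.

\section{Construction of the random walk}\label{sec3}

Adding identity maps to a family does not change its stationary measures. We therefore assume that $\Psi_1=\Psi_2={\rm id}$. We write $[t]_a^b=\min(b,\max(a,t))$.

\subsection{Gates}
A {\em gate} is a map $\Gamma:[0,1]^n\to\R_+^n$ with coordinates
\[
\Gamma^l(z)=\int_0^1F^l\bigl(\1_{\{z^1>t\}},\ldots,\1_{\{z^n>t\}}\bigr)\,dt,
\]
where each $F^l$ is a polynomial that is affine in every variable and non-negative on $\{0,1\}^n$. Gates are Lipschitz. The polynomial $c_0+\sum c_i\beta_i$ with non-negative coefficients produces $c_0+\sum c_iz^i$. The polynomial $\beta_i(1-\beta_j)$, $i\neq j$, produces $(z^i-z^j)^+$.

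For $n\ge D$ define
\[
\iota(y)=\tfrac14(1+y^1,\ldots,1+y^D,1,\ldots,1),\qquad
\varpi(z)=\bigl([4z^l-1]_0^1\bigr)_{l\le D},
\]
and let $\Phi_s=\iota\circ\Psi_s\circ\varpi$. These maps take values in $[1/4,1/2]^n$. Since $\varpi\circ\iota={\rm id}$, the map $\iota$ identifies $\cM(\Psi_1,\ldots,\Psi_q)$ with the set $\cM=\cM(\Phi_1,\ldots,\Phi_q)$ of stationary measures on $[0,1]^n$.

\begin{lemma}\label{lem3-1}
There are $n\geq D$, $k\ge3$ and gates $\Gamma_{s,j}$, $1\le s\le q$, $1\le j\le k$, such that $\Gamma_{s,1}$ does not depend on $s$ and, for all $z\in[0,1]^n$ and all $s,j$,
\[
\Gamma_{s,j}\circ\cdots\circ\Gamma_{s,1}(z)\in[0,1/2]^n,\qquad
\Gamma_{s,k}\circ\cdots\circ\Gamma_{s,1}(z/2)=\Phi_s(z).
\]
\end{lemma}

\begin{proof}
Write real quantities as differences of non-negative ones, and use the identity $\max(f,f')=f'+(f-f')^+$. The first $D$ coordinates of $\Phi_s(2z)$ are then computed from $z^1,\ldots,z^D$ by a finite list of operations. Each operation is either a non-negative combination of $1$ and of earlier values, or the positive part of the difference of two earlier values. Choose $\delta\in(0,1/2]$ such that all these values are at most $1/(2\delta)$ on the unit cube, and reserve one coordinate for each value.

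The first gate is $z\mapsto\delta z$. Each following gate performs one operation on the values multiplied by $\delta$, and copies the other coordinates. The last gate divides the results by $\delta$, puts them in the first $D$ coordinates, and puts $1/4$ in the others. Identity gates are inserted to obtain a common length $k\geq3$.
\end{proof}

\subsection{Jump rates}
Consider the directed graph made of the $q$ cycles
\[
o\to(s,1)\to\cdots\to(s,k)\to o,\qquad 1\le s\le q.
\]
Its vertices are called {\em layers}. Each arrow $A\to B$ carries a gate $\Gamma_{AB}$, with polynomials $F^l_{AB}$, and a number $\eps_{AB}$. The gate is $\Gamma_{s,j}$ if $B=(s,j)$. It is $z\mapsto z/2$, with $F^l_{AB}=\beta_l/2$, if $B=o$. We put $\eps_{AB}=\eps/3$ on the arrow $(1,1)\to(1,2)$ and $\eps_{AB}=\eps$ on all other arrows. Here $\eps$ is a power of $1/2$ such that
\begin{equation}\label{e3-1}
\eps\le \frac1{4(n+1)},\qquad \eps\le L^{-4},
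\end{equation}
where $L\ge1$ is a common Lipschitz constant of the maps $\Phi_s$. Let $\exp(-\ell_s)$ be the product of the $\eps_{AB}$ along the $s$-th cycle. Then $\ell_2=\cdots=\ell_q$, $\ell_1=\ell_2+\log 3$, and $\ell_1/\ell_2$ is irrational.

Each layer $B$ has $n+1$ coordinates $x^{B,0},\ldots,x^{B,n}$, so that $d=(n+1)(qk+1)$. Their sum is the {\em mass} of $B$, and $B$ is {\em occupied} if its mass is positive. The sign $\sigma_i$ of a coordinate $i$ is $1$ if $x^i>0$ and $-1$ if $x^i=0$. Within a layer $B$, put $w_0=1$ and
\[
w_l=2^l\,\1_{\{x^{B,0}=\cdots=x^{B,l-1}=0\}},\qquad 1\le l\le n+1.
\]
Then $\sigma_{B,l}w_l=w_l-w_{l+1}$, whence
\begin{equation}\label{e3-2}
\sum_{l=0}^n\sigma_{B,l}\,w_l=1-2^{n+1}\1_{\{B\text{ is empty}\}}.
\end{equation}
The same definition can be made for any ordering of the $n+1$ coordinates of $B$. Let $\bar w_l$ be the average, over all orderings, of the weight given to the coordinate $l$. The $\bar w_l$ also satisfy \eqref{e3-2}, and $\bar w_l\ge1/(n+1)$. Neither $w_l$ nor $\bar w_l$ depends on $x^{B,l}$.

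Let $g$ be a positive integer, $\rho=2^{2(n+1)-d}$ and $V=1+2g\rho$. For an arrow $A\to B$ define
\[
\varphi_0=\frac{1+\eps_{AB}V}{\rho},\qquad
\varphi_l=\frac{1+\eps_{AB}F^l_{AB}(\sigma_{A,1},\ldots,\sigma_{A,n})}{\rho},\quad 1\le l\le n.
\]
We have $\varphi_0=(1+\eps_{AB})/\rho+2\eps_{AB}g$, and the other $\varphi_l$ do not depend on $g$. By \eqref{e3-1}, we can fix $g$ so large that, for all arrows and all signs,
\begin{equation}\label{e3-3}
\varphi_0\ge2^d(q+2),\qquad \varphi_l\le\frac g{n+1}\quad(0\le l\le n).
\end{equation}

Suppose that exactly one layer $A$ other than $B$ is occupied. We then call $B$ {\em receiving} if $A\to B$, and {\em sending} if $B\to A$. In every other situation $B$ is {\em idle}. Let $X$ be the continuous time chain in which a coordinate $i=(B,l)$ increases by one at rate $a_i$ and, if it is positive, decreases by one at rate $b_i$:
\[
\begin{array}{l|c|c|c|c}
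B& a_i& b_i& a_i-b_i& a_i-b_i/2\\ \hline
\text{idle}&1&2&-1&0\\
\text{sending}&1&2+2gw_l&-1-2gw_l&-gw_l\\
\text{receiving}&1+2g\bar w_l-\varphi_l&2+2g\bar w_l-2\varphi_l&\varphi_l-1&g\bar w_l
\end{array}
\]
In the last line, $\varphi_l$ is that of the arrow $A\to B$. By \eqref{e3-3}, $a_i\ge1$ and $b_i\ge2$. Both rates depend only on the signs of the coordinates other than $i$.

\begin{lemma}\label{lem3-2}
The measure $2^{-|x|}$ is invariant for $X$.
\end{lemma}

\begin{proof}
The flow into $x$ minus the flow out of $x$, divided by $2^{-|x|}$, is
\[
\sum_i\Bigl(b_i/2-a_i+\1_{\{x^i>0\}}(2a_i-b_i)\Bigr)=\sum_i\sigma_i(a_i-b_i/2).
\]
If no layer is occupied, or if at least three are, all layers are idle and the sum vanishes. If exactly two are occupied, the others are idle. These two are either both idle, or one is sending and the other receiving; in the latter case they contribute $-g$ and $g$ by \eqref{e3-2}. If only $A$ is occupied, each successor of $A$ contributes $g(1-2^{n+1})$, each predecessor contributes the opposite, and the other layers are idle. Since $A$ has as many successors as predecessors, the sum vanishes again.
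\end{proof}

The time reversal of $X$ jumps from $x$ to $x+e_i$ at rate $b_i/2$, and to $x-e_i$ at rate $2a_i$ if $x^i>0$. {\em We define $Z$ as the jump chain of this reversed process.} It satisfies (A1) and (A2). It is positive recurrent, because the rates are bounded and $2^{-|x|}$ is summable. Its time reversal is the jump chain of $X$, so Lemma~\ref{lem2-1} applies to the hitting laws of $X$.

The construction is effective and preserves rationality. Note also that $n,k,\eps$ and $g$ can be chosen to depend only on the form of the formulas for the $\Psi_s$ and on a bound for their coefficients.

\section{Local estimates for the reversed process}\label{sec4}

The letters $C,c$ denote positive constants depending only on the construction. When a large scale $N$ is under consideration, {\em with high probability} (w.h.p.) means with probability at least $1-CN^{-1/4}$. We write $U=O_1(a)$ if $\E(|U|;\cG)\le Ca$ for some event $\cG$ of high probability. For a process, this refers to its supremum over the times considered.

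We realize $X$ by giving each coordinate two {\em basic} Poisson clocks, of rate $1$ for upward jumps and rate $2$ for downward jumps, together with additional jumps at rates $a_i-1$ and $b_i-2$. Queues driven by the basic clocks alone are called {\em free}; they are independent M/M/1 queues. Additional upward jumps occur only in receiving layers. So a layer that starts below free queues stays below them as long as it is not receiving.

We shall use the decomposition
\begin{equation}\label{e4-1}
X^i(t)=X^i(0)+\int_0^t(a_i-b_i)\,dt'+M_i(t)+\int_0^tb_i\1_{\{X^i=0\}}\,dt'.
\end{equation}
Here $M_i$ is a martingale with $\E\sup_{t'\le t}|M_i(t')|\le C\sqrt t$. Thus $X^i$ is the Skorokhod reflection at zero of the sum of the first three terms.

\subsection{Free queues} We first collect some standard estimates.

\begin{lemma}\label{lem4-1}
Let $W$ be a vector of at most $d$ free queues, with arbitrary initial state, and let $t_1\ge1$.
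\begin{itemize}
\item[(i)] $\E\sup_{t\le t_1}|W^i(t)-(W^i(0)-t)^+|\le C\sqrt{t_1}$.
\item[(ii)] Let $f$ be a function of the signs. Let $\bar f(t)$ be its mean when $\sigma_i=1$ for $W^i(0)>t$ and the other signs are independent and uniform. Then
\[
\E\sup_{t\le t_1}\Bigl|\int_0^t\bigl(f(W(t'))-\bar f(t')\bigr)dt'\Bigr|\le C\|f\|_\infty\sqrt{t_1}.
\]
\item[(iii)] The mean hitting time of the origin is at most $C|W(0)|$.
\item[(iv)] If $\max_iW^i(0)\le2\sqrt N$, then w.h.p.\ $\max_iW^i\le N^{1/4}$ on $[4\sqrt N,3N]$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{e4-1}, since reflection is Lipschitz for the uniform norm. The Euclidean norm of $W$ has drift at most $-1/2$ outside a finite set. This gives (iii), and also exponential moments for the return time to the origin.

Let $W_*$ be a stationary copy of $W$ driven by the same clocks. At a fixed time its coordinates are independent and geometric, and its signs are uniform. Splitting the path into excursions from the origin and using Kolmogorov's inequality gives the bound in (ii) for $W_*$, with the stationary mean in place of $\bar f$.

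The first zero of $W^i$, and the time at which $W^i$ merges with $W_*^i$, both differ from $W^i(0)$ by at most $C(1+W^i(0))^{1/2}$ in $L^2$. Hence, outside a subset of $[0,t_1]$ of mean measure at most $C\sqrt{t_1}$, the sign of $W^i(t)$ is $1$ for $t<W^i(0)$ and is that of $W_*^i(t)$ afterwards. We obtain (ii) by applying the stationary bound between consecutive values $W^i(0)$. Assertion (iv) follows from the same coupling and the geometric tails of $W_*$.
\end{proof}

\subsection{Transfer of the mass to the next layer}
Suppose that a layer $A$ has large initial mass $N$, and let $T$ be the first time at which $A$ is empty. The time interval $[0,T]$ is called a {\em phase}. Put $t_0=4(q+2)\sqrt N$.

\begin{lemma}\label{lem4-2}
Suppose that initially all coordinates outside $A$, except possibly those of one successor of $A$, are at most $\sqrt N$. Then w.h.p.\ $cN\le T\le2N$, $|X|\ge cN$ on $[0,T]$, and there is a successor $B$ of $A$ such that for all $t\in[t_0,T]$,
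\begin{equation}\label{e4-2}
X^{B,0}(t)\ge t/q,\qquad X^i(t)\le N^{1/4}\ \text{ for all $i$ outside $A$ and $B$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ consist of $d$ free queues started from $\lceil\sqrt N\rceil$. Before $T$, a layer different from $A$ can be receiving only if it is a successor of $A$ and all other successors are empty. By induction on the jumps, up to time $T$ all layers except $A$ and at most one of its successors lie below $W$. In particular, some successor is receiving whenever $t<T$ and $W(t)=0$. Moreover, no successor is sending before $T$.

Let $Y=\sum_{B:A\to B}X^{B,0}$. By \eqref{e3-3} and \eqref{e4-1}, for $t\le T$,
\[
Y(t)\ge\int_0^t\bigl(2^d(q+2)\1_{\{W=0\}}-q\bigr)dt'+M(t),
\]
where $M$ is a sum of martingales $M_i$. By Lemma~\ref{lem4-1}(ii), for $t\ge t_0$ the right hand side equals $2t-(q+2)\lceil\sqrt N\rceil\ge3t/2$, up to an error whose supremum over $[t_0,t]$ has mean at most $C\sqrt t$. Apply Markov's inequality on each interval $[2^jt_0,2^{j+1}t_0]$. Outside an event of probability $Ct_0^{-1/2}$, we get $Y(t)\ge t$ for all $t\in[t_0,T]$.

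Together with Lemma~\ref{lem4-1}(iv), this shows that w.h.p., at each time of $[t_0,T\wedge3N]$, \eqref{e4-2} holds for some successor $B$. As the jumps have size one, $B$ does not change with time.

While $B$ is occupied, $A$ is not receiving. So after $t_0$ it lies below free queues started from its state at $t_0$, whose mass is w.h.p.\ at most $N+C\sqrt N$. By Lemma~\ref{lem4-1}(ii), these queues w.h.p.\ vanish simultaneously before time $2N$. Hence $T\le2N$. Since the rates are bounded, the mass of $A$ w.h.p.\ exceeds $N/2$ up to time $cN$. This and \eqref{e4-2} give the lower bounds for $T$ and $|X|$.
\end{proof}

A state $x$ is {\em regular in $A$, with parameters} $(u,z)\in[1,\infty)\times[0,1]^n$, if
\[
x^{A,0}=Vu,\qquad x^{A,l}=uz^l\quad(1\le l\le n),\qquad x^i\le\sqrt u\ \text{ outside }A.
\]
The mass of $A$ is then between $u$ and $Cu$.

\begin{lemma}\label{lem4-3}
Suppose that initially all coordinates outside $A$ are at most $\sqrt N$, and let $B$ be as in Lemma~\ref{lem4-2}.
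\begin{itemize}
\item[(a)] If $A\to o$, then w.h.p.\ $X(T)$ is regular in $o$.
\item[(b)] If $X(0)$ is regular in $A$ with parameters $(u,z)$, then $T=u+O_1(\sqrt u)$. For $t\le T$ and $1\le l\le n$, up to errors $O_1(\sqrt u)$,
\begin{align*}
X^{A,0}(t)&=V(u-t),& X^{A,l}(t)&=(uz^l-t)^+,\\
X^{B,0}(t)&=\eps_{AB}Vt,& X^{B,l}(t)&=\eps_{AB}\int_0^tF_{AB}^l\bigl((\1_{\{uz^j>t'\}})_{j\le n}\bigr)dt'.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Up to time $t_0$ the process w.h.p.\ moves by at most $C\sqrt N$, and $B$ can be read from $X(t_0)$. We work on the event of Lemma~\ref{lem4-2}. On $[t_0,T)$ both $A$ and $B$ are occupied. All other layers are therefore idle, and they coincide with free queues restarted at $t_0$. Let $\chi(t)$ be the indicator that these queues all vanish. By Lemma~\ref{lem4-1}(ii),
\begin{equation}\label{e4-3}
\int_{t_0}^t\chi\,dt'=\rho t+O_1(\sqrt N).
\end{equation}
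If $\chi=1$, then $A$ is sending and $B$ is receiving. If $\chi=0$, both are idle. Hence $X^{B,l}$ is the reflection at zero of
\begin{equation}\label{e4-4}
\int_{t_0}^t(\chi\varphi_l-1)\,dt'+O_1(\sqrt N).
\end{equation}
For $l=0$, \eqref{e4-3} gives $X^{B,0}(t)=\eps_{AB}Vt+O_1(\sqrt N)$.

If $B=o$, then $\varphi_l\le(1+\eps/2)/\rho$ for $l\ge1$. The increment of \eqref{e4-4} over any interval $[t,T]$ is thus at most $\eps(T-t)/2+O_1(\sqrt N)$, and so $X^{o,l}(T)\le\eps T/2+O_1(\sqrt N)$. Since $T\ge cN$, assertion (a) follows.

To prove (b), let $T_0\le T$ be the first zero of $X^{A,0}$. On $[t_0,T_0)$ the drift of $X^{A,0}$ is $-1-2g\chi$. By \eqref{e4-3}, this gives the formula for $X^{A,0}$ up to $T_0$, and $T_0=u+O_1(\sqrt u)$.

On the same interval the weights $w_1,\ldots,w_n$ of $A$ vanish, so $X^{A,1},\ldots,X^{A,n}$ are free queues as well. Lemma~\ref{lem4-1}(i) gives the formula for them. Now apply Lemma~\ref{lem4-1}(ii) to $f=\chi\varphi_l-1$. A uniform sign has mean zero, and $F^l_{AB}$ is affine in each variable. Hence the mean of $f$ at time $t$ is
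\[
\eps_{AB}F^l_{AB}\bigl((\1_{\{uz^j>t\}})_{j\le n}\bigr),
\]
except for a set of times of measure at most $C\sqrt u$. This quantity is non-negative, so the reflection changes \eqref{e4-4} only by $O_1(\sqrt u)$. The formula for $X^{B,l}$ follows for $t\le T_0$.

Finally, since $z^l\le1$, the mass of $A$ at $T_0$ is $O_1(\sqrt u)$. As $A$ is not receiving, Lemma~\ref{lem4-1}(iii) gives $T-T_0=O_1(\sqrt u)$. The rates being bounded, the process moves by $O_1(\sqrt u)$ during $[T_0,T]$.
\end{proof}

In case (b), if $\Gamma_{AB}(z)\in[0,3/4]^n$, then w.h.p.\ $X(T)$ is regular in $B$ with parameters
\begin{equation}\label{e4-5}
u'=\eps_{AB}u+O_1(\sqrt u),\qquad z'=\Gamma_{AB}(z)+O_1(u^{-1/2}).
\end{equation}

\subsection{Trips around the cycles}
A {\em checkpoint} is a state that is regular in one of the layers $(s,k)$. If its parameters are $(u,z)$, we call $u$ its {\em scale} and put $\xi(x)=(\log u,z)$. Define
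\[
\hat\Phi_s(v,z)=(v-\ell_s,\Phi_s(z)),\qquad (v,z)\in\R\times[0,1]^n.
\]
A {\em round} consists of $k+1$ consecutive phases started from a checkpoint. In each new phase, $A$ is the layer of largest mass.

\begin{prop}\label{pr4-1}
Start from a checkpoint $x$ of large scale $u$, and let $\bar T$ be the end of the round. Using independent extra randomness at time $\bar T$, one can define a uniform variable $s\in\{1,\ldots,q\}$ such that the following event $\cG$ has high probability:
\begin{itemize}
\item[(i)] $X(\bar T)$ is a checkpoint in the layer $(s,k)$, and $\eta=|\xi(X(\bar T))-\hat\Phi_s(\xi(x))|$ is at most $u^{-1/4}$;
\item[(ii)] $|X|\ge cu$ on $[0,\bar T]$;
\item[(iii)] for every checkpoint $x'$ visited during the round, $\xi(x')$ is within $Cu^{-1/4}$ of $\xi(x)$ or of $\xi(X(\bar T))$.
\end{itemize}
Moreover, $\E(\eta;\cG)\le Cu^{-1/2}$.
\end{prop}

\begin{proof}
Let $s$ at first be the index of the cycle followed by the mass. Apply \eqref{e4-5} $k+1$ times. This is allowed by Lemma~\ref{lem3-1} and the Lipschitz property of the gates. We get $\eta=O_1(u^{-1/2})$, and hence (i). The bound for $\E(\eta;\cG)$ follows, because the exceptional event has probability at most $Cu^{-1/4}$ and $\eta\le u^{-1/4}$ on $\cG$. Assertion (ii) is contained in Lemma~\ref{lem4-2}.

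All errors in Lemma~\ref{lem4-3}(b) are w.h.p.\ at most $u^{3/4}$. At a regular state visited during a phase, one of $X^{A,0}$ and $X^{B,0}$ is at most $C\sqrt u$. The formulas of that lemma then place this state within $Cu^{3/4}$ of the first or the last state of the phase. This proves (iii).

It remains to make $s$ uniform. Let $A$ be the initial layer, and let $T_1$ and $T_2$ be the ends of the first two phases. Let $\zeta$ be the first time at which the layers $(1,1),\ldots,(q,1)$ are all empty. During the first phase they lie below the free queues $W$ of Lemma~\ref{lem4-2}, so w.h.p.\ $\zeta<T_1$. Also, w.h.p.\ $T_2$ is the first time after $T_1$ at which $o$ is empty, and before that time $A$ or $o$ is occupied.

Since $k\ge3$, the layer $A$ is not adjacent to any of $(1,1),\ldots,(q,1)$. The arrows leaving $o$ all carry the same gate and the same number $\eps$. Consequently, at the states where $A$ or $o$ is occupied, the rates are invariant under permutations of these $q$ layers. The state $X(\zeta)$ is invariant too. By the strong Markov property, each cycle is followed with probability $1/q+O(u^{-1/4})$. Modifying $s$ on an event of probability $O(u^{-1/4})$ makes it exactly uniform.
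\end{proof}

The next proposition shows that there is no other way to come in from infinity.

\begin{prop}\label{pr4-2}
For every $R$, the probability that $X$ started at $y$ visits a checkpoint of scale at least $R$ before entering $\{|x|\le R\}$ tends to $1$ as $|y|\to\infty$.
\end{prop}

\begin{proof}
Let $\zeta$ be the first time at which all the mass lies in the two ends of a single arrow. Before $\zeta$ all layers are idle, so $X$ coincides with the free queues started at $y$. We claim that $\min_{t\le\zeta}|X(t)|\to\infty$ in probability.

It is enough to consider sequences along which each $y^i$ is constant or tends to infinity. The first zeros of the free queues are independent. They are tight for the constant coordinates. For the others, their concentration functions tend to zero by the central limit theorem. So the gap between the last two of these times tends to infinity in probability. A queue that has already vanished lies below a stationary one. Hence, after the beginning of this gap, all queues but the last vanish simultaneously within a tight time, and $\zeta$ has occurred by then. On the other hand, a queue takes only a tight time to go from a fixed level to zero. With probability tending to one, the last queue has therefore not reached this level by time $\zeta$. This proves the claim.

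At time $\zeta$, let the mass lie in $A\to B$, with masses $N_A$ and $N_B$. Apply Lemma~\ref{lem4-2} to $A$ if $N_A\ge\sqrt{N_B}$, and to $B$ otherwise. In both cases the mass $N$ of the chosen layer tends to infinity. After this phase, one layer has mass at least $cN$ and all other coordinates are at most $N^{1/4}$. So Lemmas~\ref{lem4-2} and \ref{lem4-3} apply to the following phases. Within $k+1$ of them, the mass passes into $o$, and the state becomes regular by Lemma~\ref{lem4-3}(a). By \eqref{e4-5} and Lemma~\ref{lem3-1}, $k$ more phases lead to a checkpoint. Throughout these phases $|X|\ge cN$.
\end{proof}

\begin{prop}\label{pr4-3}
For every $\gamma>0$ there is $c_\gamma>0$ with the following property. Let $x,x'$ be checkpoints in the same layer $A$, with parameters $(u,z)$ and $(u',z')$. Suppose that $z,z'\in[1/5,1]^n$, that $|\xi(x)-\xi(x')|\le\gamma u^{-1/2}$, and that $u$ is large enough. Then the processes started at $x$ and $x'$ can be coupled so that, with probability at least $c_\gamma$, they meet before either norm falls below $u/2$.
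\end{prop}

\begin{proof}
Run the two processes independently up to time $u/10$. By Lemmas~\ref{lem4-2} and \ref{lem4-3}(b), there is $\gamma'$, depending only on $\gamma$, such that the following holds with probability at least $1/2$. The two states are within $\gamma'\sqrt u$ of each other, their coordinates in $A$ and $o$ exceed $cu$, and their other coordinates are at most $Cu^{1/4}$. Moreover, the coordinate $(A,0)$ of both has stayed above $3u/4$.

Continue for a time $c'u$, with $c'$ so small that w.h.p.\ no coordinate of $A$ or $o$ loses a third of its value. We may then replace both processes by local versions, in which the signs in $A$ and $o$ are frozen at $1$. In these versions the other coordinates are free queues, and they determine all the rates.

Use the same Poisson randomness for the two copies, except for the basic upward clocks of $A$ and $o$. The free queues merge after a mean time $O(u^{1/4})$, and from then on the shared jumps are identical. Let $\Xi$ be the final difference between the copies, not counting the jumps of the unshared clocks. Then $\Xi$ does not depend on these clocks. W.h.p.\ it is supported in $A$ and $o$ and satisfies $|\Xi|\le2\gamma'\sqrt u$.

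In each copy, the unshared clocks add a vector of independent Poisson variables with mean $c'u$. By the local limit theorem, given the shared randomness, these two vectors can be coupled so as to cancel such a $\Xi$ with probability bounded below in terms of $\gamma'$. The exceptional events have probability tending to zero as $u\to\infty$, so the proposition follows.
\end{proof}

\section{Limiting behavior of the ideal chain}\label{sec5}

The {\em ideal chain} $\xi_j=(v_j,z_j)$ on $\R\times[0,1]^n$ is defined by $\xi_j=\hat\Phi_{s_j}(\xi_{j-1})$, where the $s_j$ are independent and uniform. Its occupation measure is $\sum_{j\ge0}\P(\xi_j\in\cdot)$. Put $\bar\ell=q^{-1}\sum_s\ell_s$ and, for a given $R$,
\[
J=\min\{j: v_j\le\log R\}.
\]
Consider a sequence of random initial points with $v_0\to+\infty$ in probability. We say that it {\em has limit} $m\in\cM$ if the occupation measures converge vaguely to $\bar\ell^{-1}\Leb\otimes m$.

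\begin{lemma}\label{lem5-1}
Every such sequence has a subsequence with a limit in $\cM$. Every $m\in\cM$ is the limit of some sequence. If the limit is $m$, then for each $R$ the law of $(v_J-\log R,z_J,s_J)$ converges weakly to
\begin{equation}\label{e5-1}
\frac1{q\bar\ell}\sum_{s=1}^q\Leb|_{(-\ell_s,0]}\otimes\Phi_sm\otimes\delta_s,
\end{equation}
and the second marginal of this measure is $m$.
\end{lemma}

\begin{proof}
An occupation measure gives mass at most $1+|I|/\ell_2$ to $I\times[0,1]^n$, for any interval $I$. So a subsequence converges vaguely to some $U$, which obeys the same bound on open intervals. The initial laws escape to infinity, hence $U=\Pi U$ with $\Pi=q^{-1}\sum_s\hat\Phi_s$. In particular $U$ is carried by $\R\times\iota([0,1]^D)$. On this set $\hat\Phi_1$ and $\hat\Phi_2$ are translations of $v$, and they commute with all the $\hat\Phi_s$.

We use a standard binomial proof of the Choquet--Deny theorem; compare the Bernoulli part decomposition in \cite{IR20}. Write $\Pi=q^{-1}\hat\Phi_1+(1-q^{-1})\Pi'$. Both $\hat\Phi_1U=\hat\Phi_1\Pi^jU$ and $U=\Pi^{j+1}U$ are mixtures of the measures $\hat\Phi_1^{j+1-i}(\Pi')^iU$, which are uniformly bounded on compact sets. The weights are binomial, with $j$ and $j+1$ trials respectively, and their total variation distance tends to zero. Thus $\hat\Phi_1U=U$. In the same way $\hat\Phi_2U=U$. As $\ell_1/\ell_2$ is irrational, $U=\Leb\otimes m'$ for a finite measure $m'$, and $m'$ is stationary because $U=\Pi U$.

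The level $\log R$ is crossed by a step of type $s$ exactly when this step starts in $(\log R,\log R+\ell_s]\times[0,1]^n$. The boundary of this set is $U$-null. The law of the crossing therefore converges to \eqref{e5-1} with $m=\bar\ell m'$, and comparing total masses shows that $m$ is a probability measure. Since $\Phi_1m=m$ and $\ell_2=\cdots=\ell_q$, we have $\sum_s\ell_s\Phi_sm=q\bar\ell m$. This identifies the marginal.

Finally, let $m\in\cM$ and take the initial laws $\delta_i\otimes m$, $i\to\infty$. Both $\Phi_1$ and the average of $\Phi_2,\ldots,\Phi_q$ preserve $m$, while $v_j$ depends only on which of the steps have type $1$. Hence $z_j$ has law $m$ and is independent of $v_j$. The only possible limit is then $m$.
\end{proof}

Now start $X$ at a checkpoint $X_0$, and let $X_j$ be its state after $j$ rounds. A round is {\em good} if the event $\cG$ of Proposition~\ref{pr4-1} occurs. We drive the ideal chain by the variables $s$ of that proposition. After a round that is not good, we use new independent uniform variables.

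\begin{lemma}\label{lem5-2}
Let $R$ be large, let $X_0$ have scale $u\ge3R$, and let $|\xi_0-\xi(X_0)|\le u^{-1/2}$. The event $\cG_R$ that the first $J$ rounds are good has probability at least $1-CR^{-1/4}$. On this event, the first coordinate of $\xi(X_j)$ is within $CR^{-1/4}$ of $v_j$ for all $j\le J$, and $|X|\ge cR$ during these rounds. Moreover,
\begin{equation}\label{e5-2}
\E\bigl(|\xi(X_J)-\xi_J|;\,\cG_R\bigr)\le CR^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $v_j$ decreases by at least $\ell_2$ at each step,
\begin{equation}\label{e5-3}
\sum_{j<J}\exp(-v_j/4)\le CR^{-1/4}.
\end{equation}
Let $u_j$ be the scale of $X_j$. As long as the rounds are good,
\[
|\log u_j-v_j|\le u^{-1/2}+\sum_{i<j}u_i^{-1/4}.
\]
By induction and \eqref{e5-3}, this is at most $CR^{-1/4}\le1$ for $j\le J$. The conditional probability that round $j+1$ is the first one that is not good is then at most $C\exp(-v_j/4)$. Summing over $j<J$ gives the bound for $\P(\cG_R)$. The lower bound for $|X|$ follows from Proposition~\ref{pr4-1}(ii).

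The error $\eta$ made in a good round $j+1\le J$ has conditional mean at most $C\exp(-v_j/2)$. By time $J$ it has been multiplied by at most $L^{J-1-j}$. We have $(J-1-j)\ell_2\le v_j-\log R$, and $\ell_2\ge4\log L$ by \eqref{e3-1}. So this factor is at most $R^{-1/4}\exp(v_j/4)$, whatever the later steps are. By \eqref{e5-3}, these errors contribute at most $CR^{-1/2}$ in total. The initial error contributes at most $C(u/R)^{1/4}u^{-1/2}\le CR^{-1/2}$.
\end{proof}

\section{From the ideal chain to the random walk: proof of Theorem~\ref{th2}}\label{sec6}

By Lemma~\ref{lem2-1}, it suffices to find an affine homeomorphism from $\cE$ onto $\cM$. Say that $\mu\in\cE$ and $m\in\cM$ are {\em associated} if there are random checkpoints $x_i$, with scales $u_i\to\infty$ in probability, and random points $\xi^{(i)}$ with $|\xi^{(i)}-\xi(x_i)|\le u_i^{-1/2}$, such that
\[
\E\, Q_r(x_i,\cdot)\to\mu_r\ \text{ for every $r$},\qquad (\xi^{(i)})\text{ has limit }m.
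\]

\begin{lemma}\label{lem6-1}
Every $\mu\in\cE$ is associated with some $m\in\cM$, and conversely.
\end{lemma}

\begin{proof}
Given $\mu$, start $X$ with the law $\mu_i$ and let $R_i\to\infty$ slowly enough. By Proposition~\ref{pr4-2}, with probability tending to one, $X$ visits a checkpoint of scale at least $R_i$ before entering $\{|x|\le R_i\}$. Let $x_i$ be the first checkpoint of scale at least $R_i$ that it visits. The strong Markov property gives $\E Q_r(x_i,\cdot)\to\mu_r$. By Lemma~\ref{lem5-1}, a subsequence of $\xi^{(i)}=\xi(x_i)$ has a limit.

Given $m$, take a sequence $\xi^{(i)}$ with limit $m$. Rounding to the lattice gives checkpoints $x_i$ with $|\xi^{(i)}-\xi(x_i)|\le C/u_i$. Along a subsequence their hitting laws converge to an entrance law.
\end{proof}

\begin{lemma}\label{lem6-2}
Each $\mu\in\cE$ is associated with only one measure $\kappa(\mu)\in\cM$. The map $\kappa$ is affine and continuous.
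\end{lemma}

\begin{proof}
There are finitely many checkpoints of scale at most $R$; take $r$ larger than all their norms. Start $X$ with the law $\mu_r$, and let $\kappa_R(\mu)$ be the law of the parameter $z$ of the first of them that is visited. It does not depend on $r$, and it is affine and continuous in $\mu$. It suffices to prove that, whenever $\mu$ and $m$ are associated,
\begin{equation}\label{e6-1}
d_W(\kappa_R(\mu),m)\le CR^{-1/4},
\end{equation}
where $d_W$ is the Wasserstein distance of order one. Indeed, $\kappa$ is then the uniform limit of the maps $\kappa_R$.

Start $X$ from $x_i$ and the ideal chain from $\xi^{(i)}$. The law of the parameter just described converges to $\kappa_R(\mu)$. Suppose that $\cG_R$ occurs and that neither $v_{J-1}$ nor $v_J$ is within $C'R^{-1/4}$ of $\log R$, where $C'$ is a large constant. By Lemma~\ref{lem5-2} and \eqref{e5-1}, this fails with probability at most $CR^{-1/4}+o(1)$ as $i\to\infty$.

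On this event $X_J$ has scale at most $R$. By Proposition~\ref{pr4-1}(iii), any checkpoint $x'$ of scale at most $R$ visited before $X_J$ satisfies $|\xi(x')-\xi(X_J)|\le CR^{-1/4}$. Since the law of $z_J$ tends to $m$, \eqref{e6-1} now follows from \eqref{e5-2}.
\end{proof}

\begin{lemma}\label{lem6-3}
The map $\kappa$ is injective.
\end{lemma}

\begin{proof}
Let $d_{TV}\in[0,1]$ be the total variation distance. We first show that there is $c_0>0$ such that
\begin{equation}\label{e6-2}
\kappa(\mu)=\kappa(\mu')\quad\Longrightarrow\quad d_{TV}(\mu_r,\mu'_r)\le1-c_0\ \text{ for all }r.
\end{equation}
Fix $r$, and then $R$ much larger than $r$. Take sequences associating $\mu$ and $\mu'$ with the same measure $m$. For the two ideal chains, the laws of the crossing of the level $\log R$ have the same limit \eqref{e5-1}. So for large $i$ the crossings can be coupled in such a way that, with probability at least $3/4$, the indices $s_J$ agree and the points $\xi_J$ are within $R^{-1/2}$ of each other.

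Extend this coupling to the two lattice processes, each up to the end of its $J$-th round. Recall that $z_J\in[1/4,1/2]^n$. By Lemma~\ref{lem5-2} and Markov's inequality, with probability at least $1/2$ neither process has yet reached $S_r$, and the two checkpoints $X_J$ satisfy the hypotheses of Proposition~\ref{pr4-3} with a constant $\gamma$ independent of $R$. The processes can therefore be made to meet before $S_r$ with probability at least $c_0=c_\gamma/2$. Letting $i\to\infty$ gives \eqref{e6-2}.

Suppose now that $\kappa(\mu)=\kappa(\mu')$ and $\mu\ne\mu'$. The numbers $\delta_r=d_{TV}(\mu_r,\mu'_r)$ increase to some $\delta>0$. Along a subsequence $r'\to\infty$, the limits
\[
\nu_r=\lim\delta_{r'}^{-1}(\mu_{r'}-\mu'_{r'})^+Q_r,\qquad
\nu'_r=\lim\delta_{r'}^{-1}(\mu_{r'}-\mu'_{r'})^-Q_r
\]
exist for all $r$. They define entrance laws with $\nu-\nu'=(\mu-\mu')/\delta$. Since $\kappa$ is affine, $\kappa(\nu)=\kappa(\nu')$. But $d_{TV}(\nu_r,\nu'_r)=\delta_r/\delta\to1$, which contradicts \eqref{e6-2}.
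\end{proof}

By these three lemmas, $\kappa$ is a continuous affine bijection between the compact sets $\cE$ and $\cM$. This completes the proof of Theorem~\ref{th2}. \qed

\medskip
When the points $\xi^{(i)}$ are deterministic, so are the checkpoints obtained by rounding. The last assertion of Lemma~\ref{lem2-1} then gives

\begin{cor}\label{cor6-1}
If $m$ is the limit of a sequence of deterministic initial points, the corresponding harmonic function belongs to $\partial_M(Z)$.
\end{cor}

\section{Proofs of Theorem~\ref{th1} and of Propositions~\ref{pr1-1} and \ref{pr1-2}}\label{sec7}

By an affine change of variables, Theorem~\ref{th2} applies to self-maps of any box. We shall also use an extension property. Piecewise affine functions $f_j$, prescribed on finitely many disjoint closed boxes $I_j$, have the common piecewise affine extension $\max_j(f_j-C\dist(\cdot,I_j))$ when $C$ is large. This extension can be truncated to any interval containing the prescribed values.

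\subsection{Systems with a reset}

\begin{lemma}\label{lem7-1}
Let $I$ be a box, and let $\Psi:I\to I$, $f:I\to[0,1]$ and $\jmath:[0,1]\to I$ be continuous. Put $\Psi'=\jmath\circ f$ and $f_i=f\circ\Psi^i\circ\jmath$. Then $m\mapsto fm$ is an affine homeomorphism from $\cM(\Psi,\Psi')$ onto the set of probability measures $m_0$ on $[0,1]$ such that
\begin{equation}\label{e7-1}
m_0=\sum_{i\ge0}2^{-i-1}f_im_0.
\end{equation}
Its inverse is $m_0\mapsto\sum_{i\geq0}2^{-i-1}\Psi^i\jmath\,m_0$.
\end{lemma}

\begin{proof}
By iteration, the equation $m=\frac12\Psi m+\frac12\jmath fm$ is equivalent to $m=\sum_i2^{-i-1}\Psi^i\jmath fm$. Applying $f$ gives \eqref{e7-1} for $m_0=fm$. Conversely, if $m_0$ satisfies \eqref{e7-1}, then $m=\sum_i2^{-i-1}\Psi^i\jmath\,m_0$ satisfies $fm=m_0$ and is therefore stationary.
\end{proof}

Identify the one-sided sequences of zeros and ones with the ternary Cantor set $\mathcal C$. Let $\psi$ be a piecewise affine self-map of $[0,1]$, equal to $3y$ on $[0,1/3]$ and to $3y-2$ on $[2/3,1]$. It acts on $\mathcal C$ as the shift. A {\em subshift} is a non-empty closed set $Y\subset\mathcal C$ with $\psi(Y)\subset Y$.

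We store a description of $Y$ in the digits of one real parameter, a device of Siegelmann and Sontag \cite{SS}. Let $I=[0,1]\times[-1,2]\times[0,1]^2$. Fix a piecewise affine map $\Psi:I\to I$ that preserves the first coordinate and satisfies
\[
\Psi(y,y',\omega,a)=\begin{cases}
\bigl(y,\ [2y']_{-1}^2,\ 5\omega,\ a\bigr),&\omega\in[0,1/5],\\
\bigl(y,\ [2y'-1]_{-1}^2,\ 5\omega-2,\ a\bigr),&\omega\in[2/5,3/5],\\
\bigl(y,\ y,\ 5\omega-4,\ \min\{a,\dist(y',[0,1])\}\bigr),&\omega\in[4/5,1].
\end{cases}
\]
For parameters $(\theta,y_*)\in[0,1]^2$, let $\Psi'=\jmath\circ f$, where
\[
\jmath(y)=(y,y,\theta,1),\qquad f(y,y',\omega,a)=[\psi(y)]_{y_*-a}^{y_*+a}.
\]

\begin{lemma}\label{lem7-2}
For every subshift $Y$, the parameters can be chosen so that $f_i=\psi$ on $Y$ for all $i$, and so that taking the first marginal is an affine homeomorphism from $\cM(\Psi,\Psi')$ onto the set of $\psi$-invariant probability measures on $Y$.
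\end{lemma}

\begin{proof}
Take $y_*\in Y$. To a binary word $c_1\ldots c_j$ attach the number $\alpha=\sum_{i\le j}c_i2^{-i}$. List all words for which $[\alpha-2^{-j},\alpha+2^{1-j}]$ does not meet $Y$. There are infinitely many. Write them one after another, each followed by the symbol $2$. If $(\omega_i)_{i\geq1}$ is the resulting sequence of symbols, put $\theta=\sum_i2\omega_i5^{-i}$.

Started from $\jmath(y)$, the iterates of $\Psi$ read these symbols one by one. At the end of a word, the second coordinate is $[2^j(y-\alpha)]_{-1}^2$. If $y\in Y$, it equals $-1$ or $2$, so $a$ keeps the value $1$ and $f_i(y)=\psi(y)$ for all $i$. If $y\notin Y$, then $y\in[\alpha,\alpha+2^{-j}]$ for some listed word. In this case $a$ eventually vanishes, and $f_i(y)=y_*$ for all large $i$.

The Markov kernel in \eqref{e7-1} thus never leaves $Y$, and it enters $Y$ with positive probability from every other point. Its invariant probability measures are therefore carried by $Y$, where the kernel is the map $\psi$. Since $\Psi$ preserves the first coordinate, the first marginal of $m$ is $m_0$, and Lemma~\ref{lem7-1} concludes the proof.
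\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
Apply the construction of Section~\ref{sec3} to $({\rm id},{\rm id},\Psi,\Psi')$. The parameters $\theta$ and $y_*$ enter the formulas only as bounded coefficients. So $d$, $\eps$ and the $\ell_s$ can be fixed once and for all, and we obtain a two-parameter family of walks on $\N^d$.

Downarowicz \cite{Dow} proved that every non-empty metrizable Choquet simplex $\Delta$ is affinely homeomorphic to the set of invariant probability measures of a closed shift-invariant subset of $\{0,1\}^\Z$. Projecting on the positive coordinates gives a subshift $Y_0$ with the same simplex. Theorem~\ref{th2} and Lemma~\ref{lem7-2} already provide a walk with $\cH(Z)$ affinely homeomorphic to $\Delta$. To obtain $\partial_M(Z)=\cH(Z)$ as well, we enlarge $Y_0$ without adding invariant measures.

For $y\in\mathcal C$, let $U_{v,y}$ be the occupation measure of the sequence $(v_j,\psi^{N_j}(y))$, where $v_0=v$ and $N_j$ counts the uses of $\Psi'$ among the first $j$ steps. Suppose that the parameters are those of a subshift containing $y$. By Lemma~\ref{lem7-2}, $U_{v,y}$ is then the projection of the occupation measure of the ideal chain started from $(v,\iota\jmath(y))$. For fixed $v$, it is vaguely continuous in $y$. If $y$ is periodic and $m_y$ is the uniform measure on its orbit, Lemma~\ref{lem5-1}, applied with the parameters of this orbit, gives
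\[
U_{v,y}\to\bar\ell^{-1}\Leb\otimes m_y\qquad\text{as }v\to\infty.
\]

Finite averages of ergodic measures are dense among the invariant measures of $Y_0$. By the ergodic theorem, we can therefore choose periodic points $p_i$ with two properties. First, a period of $p_i$ is a concatenation of words of length at least $i$ that occur in $Y_0$. Second, every invariant measure of $Y_0$ is a limit point of the sequence $(m_{p_i})$.

Fix a metric for the vague topology. Choose $v^{(i)}\ge i$ such that $U_{v^{(i)},p_i}$ is within $1/i$ of $\bar\ell^{-1}\Leb\otimes m_{p_i}$. Let $y_i$ consist of finitely many periods of $p_i$ followed by a point of $Y_0$, with so many periods that $U_{v^{(i)},y_i}$ is within $1/i$ of $U_{v^{(i)},p_i}$. Let $Y$ be the closure of the union of $Y_0$ and the forward orbits of all the $y_i$.

Every point of $Y$ enters $Y_0$ after finitely many shifts. This is clear on the orbit closure of a single $y_i$. In a limit of shifts of $y_i$ with $i\to\infty$, at most one junction between words survives, so it holds there too. Thus $Y$ and $Y_0$ have the same invariant measures.

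Let $Z$ be the walk with the parameters of $Y$. Then $\cH(Z)$ is affinely homeomorphic to $\Delta$. Given an invariant measure $m_0$, choose a subsequence along which $m_{p_i}\to m_0$ and the deterministic points $(v^{(i)},\iota\jmath(y_i))$ have a limit in $\cM$. By the choice of $y_i$, this limit is the stationary measure corresponding to $m_0$. By Corollary~\ref{cor6-1}, its harmonic function lies in $\partial_M(Z)$. Hence $\partial_M(Z)=\cH(Z)$. \qed

\subsection{Proof of Proposition~\ref{pr1-1}}
Define a continuous time chain $(x,y)$ on $\N^d\times\N^2$ as follows. The component $x$ has generator $P-{\rm Id}$. The possible unit jumps of $y$ that increase $y^1-y^2$ share equally a total rate $1$. Those that decrease it share equally a total rate $2$ if $x\ne0$, and $4$ if $x=0$. The jump chain satisfies (A1) and (A2), and it is transient because $y^1-y^2\to-\infty$.

A function $2^{y^1-y^2}f_0(x)$ is harmonic if and only if
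\begin{equation}\label{e7-2}
Pf_0-f_0=f_0(0)\1_{\{0\}}.
\end{equation}
Since $Z$ is recurrent, a non-negative solution satisfies $f_0\ge f_0(0)$. So the non-negative solutions with $f_0(0)=1$ are exactly the functions $1+h$ with $h\in\cH(Z)$. The map $h\mapsto f_h=2^{y^1-y^2}(1+h)$ is an affine homeomorphism onto a compact set. To see that this set is a face, it suffices to show that a bounded harmonic function of the Doob transform by $f_h$ does not depend on $y$.

Under this transform, $x$ is a Markov chain by itself. It is transient, since $1/(1+h)$ is a non-constant positive superharmonic function for it. When $x\ne0$, the total rates for increasing and decreasing $y^1-y^2$ become $2$ and $1$. Then $y^1$ jumps up at rate at least $1$ and down at rate at most $1/2$. So almost surely the process eventually stays in the region $\{x\ne0,\ y^1>0\}$. In this region $y^2$ is an M/M/1 queue with rates $1/2$ and $1$, and the rates of $y^1$ depend only on $y^2$.

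Take two copies with the same path of $x$. Let their $y$ components jump independently, except that the second coordinates jump together whenever they agree and both copies are in the above region. If both copies stay in the region, the second coordinates meet, by positive recurrence. The difference of the first coordinates is then a time-changed simple symmetric walk, so it hits zero. The copies therefore meet almost surely, which proves the claim. \qed

\subsection{Proof of Proposition~\ref{pr1-2}}
By Minsky \cite{Min}, there is a two-counter machine for which halting from the initial counter values $(N,0)$ is undecidable. We simulate it by a piecewise affine map, in the spirit of \cite{KCG}. The control states are coded by distinct rationals in $[0,1]$, and a counter value $j$ is coded by $2^{-j}\in[0,1/2]\cup\{1\}$. One step of the machine is then affine on each of finitely many disjoint rational boxes.

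Add a coordinate $y\in[0,1]$, which a step sets to $0$ in the halting state and leaves unchanged otherwise. The extension property gives a rational piecewise affine self-map $\Psi$ of $[0,1]^4$. Let $f$ be the projection on $y$, and let $\jmath(y)$ consist of $y$ and the code of the initial configuration.

If the machine never halts, all the maps $f_i$ of Lemma~\ref{lem7-1} are the identity, and every probability measure solves \eqref{e7-1}. If it halts, $f_i$ is the identity for small $i$ and zero afterwards, and $\delta_0$ is the only solution. Theorem~\ref{th2} computes from $N$ a walk with rational probabilities, in a dimension that does not depend on $N$. Its Martin boundary is a single point if and only if the machine halts. \qed

\end{document}
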